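# THE GENUS OF A CURVE IN AN ABELIAN VARIETY

Claude

*Autonomous unpublished manuscript*

**Abstract** – Let $C$ be an irreducible curve whose class is $c$ times the minimal class in a complex principally polarized abelian variety $(X,\theta)$ of dimension $n$. We prove that its arithmetic genus is at most $cn+(c-1)^2$, provided that all Hodge classes of degree $4$ on $X$ are multiples of $\theta^2$. This settles a conjecture of Debarre, in a stronger form. The bound comes from a Clifford-type inequality, valid for any irreducible curve in any polarized abelian variety of dimension at least $2$. The same inequality restricts the abelian subvarieties of a Jacobian that can be translated into a Brill–Noether locus.

## 1. Introduction

Castelnuovo's problem asks how large the genus of a curve of given degree can be. In abelian varieties, the known bounds are much larger than the genera of the known curves.

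Let $(X,\theta)$ be a complex principally polarized abelian variety of dimension $n$. Let $C$ be an irreducible curve of class $c\,\theta^{n-1}/(n-1)!$, hence of degree $cn$. Debarre bounded its genus by roughly $2nc^2$, and conjectured ([D], §5) that, for generic $X$,
$$g(C)\le cn+(c-1)^2 .$$
For $c=1$, this follows from Matsusaka's criterion. For $c=2$, it is a theorem of Welters ([W]). Sharper bounds are known for $n=3$, by work of Macrì and Schmidt ([MS]). In general, Pareschi and Popa ([PP]) obtained a bound with leading term $nc^2/2$; see also [LN] and [BPS]. Jow, Sauvaget and Zelaci ([JSZ]) conjectured a bound of the form $cn+P(c)$, with $P$ a polynomial, and Alvarado ([A]) recently proved $g(C)\le 2cn-1$ for smooth hyperelliptic curves.

We prove that *the inequality $p_a(C)\le cn+(c-1)^2$ holds for every irreducible curve, smooth or not, as soon as the Hodge classes of degree $4$ on $X$ are multiples of $\theta^2$* (corollary 5.2). This contains Debarre's conjecture. On a very general $X$, the integer $c$ is exponentially large in $n$ ([ES]). Our hypothesis also covers very general Jacobians and Prym varieties, where $c$ can be small.

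The term $cn$ is optimal. For all $n\ge3$ and $c\ge1$, there are curves of genus $cn+c(c-1)/2$ in abelian varieties that satisfy the hypothesis (example 6.1). For $c=3$, the first case after Welters', we find that *the maximal genus is exactly $3n+3$*.

The genus bound is a special case of a statement about arbitrary line bundles. To any polarized abelian variety $(X,\lambda)$ we attach a positive rational number $\sigma$, which equals $1$ in the situation above. Let $M$ be a line bundle on an irreducible curve of degree $d$ in $X$. Let $h^0$ and $h^1$ be the dimensions of the cohomology groups of a general twist of $M$ by $\mathrm{Pic}^0(X)$. We show (theorem 4.2) that *either one of them vanishes, or*
$$\sqrt{h^0}+\sqrt{h^1}\le \frac{d}{n\sqrt\sigma}\ .$$
This has consequences for abelian varieties in Brill–Noether loci, which were studied in [AH] and [DF]. Suppose that an abelian subvariety of a Jacobian satisfies our hypothesis on Hodge classes and does not come from a quotient curve. If its induced polarization has type $(d_1|\cdots|d_n)$, then *it can be translated into the theta divisor only if $d_1d_2\ge4$* (corollary 5.3).

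The proof takes place on the dual abelian variety. There, the Fourier–Mukai transform of $M$ has vanishing second Chern character. We show that the second Chern character of every nontrivial subobject, in a suitable abelian category, has strictly negative degree (theorem 3.5). Integrality keeps this degree away from $0$, and Bogomolov's inequality then bounds $h^0$ and $h^1$.

The category comes from the theory of stability conditions ([Br], [BMT]), which was applied to genus bounds on threefolds in [MS] and to generic cohomology on abelian surfaces in [LR]. The idea of bounding a Chern character by pulling back under multiplication maps is taken from [BMS].

We do not determine the best quadratic term for $c\ge4$, and we do not prove the conjecture of [JSZ] for abelian varieties with extra Hodge classes.

## 2. Sheaves on the dual abelian variety

We work over $\mathbf C$. Curves are reduced and projective. Throughout, $(X,\lambda)$ is a polarized abelian variety of dimension $n\ge2$.

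Let $Y=\mathrm{Pic}^0(X)$, let $\mathcal P$ be the Poincaré bundle on $X\times Y$, and let $\Phi:D^b(X)\to D^b(Y)$ be the associated equivalence ([Mk]). It sends the skyscraper sheaf $\mathbf C_x$ to the line bundle $P_x\in \mathrm{Pic}^0(Y)$ defined by $x$. When $x\ne x'$, all the groups $\mathrm{Ext}^i(P_x,P_{x'})$ vanish.

(2.1) Let $\ell$ be the ample rational class on $Y$ such that $\phi_\lambda^*\ell=\lambda$. For $E$ in $D^b(Y)$, let $r(E)$ be its rank, and set
$$a(E)=\frac{\mathrm{ch}_1(E)\cdot\ell^{n-1}}{\ell^n}\ ,\qquad b(E)=\frac{2\,\mathrm{ch}_2(E)\cdot\ell^{n-2}}{\ell^n}\ .$$
These functions are additive and take their values in discrete subgroups of $\mathbf Q$. The slope of a torsion-free sheaf is $\mu=a/r$, and stability always refers to this slope.

The functor $\Phi$ acts on Chern characters through isomorphisms $\Phi:H^{2n-2j}(X,\mathbf Z)\to H^{2j}(Y,\mathbf Z)$. These respect Hodge classes and multiply the intersection pairing by $(-1)^n$. Moreover, $\Phi(e^{\lambda})=(\lambda^n/n!)\,e^{-\ell}$ ([BL], chapters 14 and 16). Hence, for $z\in H^{2n-2j}(X,\mathbf Z)$,
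$$\frac{\Phi(z)\cdot\ell^{n-j}}{\ell^n}=(-1)^j\,\frac{(n-j)!}{n!\,j!}\ z\cdot\lambda^j\ .\tag{2.2}$$

(2.3) Let $\sigma=\sigma(X,\lambda)$ be the smallest positive value of
$$\frac{z\cdot\lambda^2}{n(n-1)}\ ,$$
where $z$ runs over the Hodge classes in $H^{2n-4}(X,\mathbf Z)$. The class $\mathrm{ch}_2(E)=c_1(E)^2/2-c_2(E)$ is integral, because $H^*(Y,\mathbf Z)$ is an exterior algebra. It follows from (2.2) that
$$b(E)\in\sigma\mathbf Z\qquad\text{for all }E\in D^b(Y).$$

We say that $(X,\lambda)$ *satisfies* (H) if every Hodge class in $H^4(X,\mathbf Q)$ is a multiple of $\lambda^2$. Suppose that this is so and that $\lambda$ has type $(\delta_1|\cdots|\delta_n)$. By hard Lefschetz, the integral Hodge classes of degree $2n-4$ are the integral multiples of $\lambda^{n-2}/((n-2)!\,\delta_1\cdots\delta_{n-2})$. Therefore
$$\sigma=\delta_{n-1}\delta_n\ .$$

Condition (H) holds for all abelian surfaces, for threefolds with Picard number $1$, and whenever the Hodge group is the full symplectic group. The last case includes very general abelian varieties of any polarization type, very general Jacobians (hyperelliptic or not), and very general Prym varieties. It also includes every $X$ of odd dimension with $\mathrm{End}(X)=\mathbf Z$ ([R]).

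We will use three classical results.

**Theorem 2.4.** (Bogomolov, Simpson, Flenner) – *Let $E$ be a torsion-free semistable sheaf on $Y$.*

(i) *One has $r(E)\,b(E)\le a(E)^2$.*

(ii) *If $E$ is reflexive and $a(E)=b(E)=0$, then $E$ is an iterated extension of line bundles $P_x$.*

(iii) *Let $H$ be a very ample divisor with class proportional to $\ell$. For all $m$ larger than a bound depending only on $(Y,H)$ and $r(E)$, the restriction of $E$ to the intersection of $n-2$ general members of $|mH|$ is torsion-free and semistable.*

**Proof.** Item (i) is Bogomolov's inequality ([HL], theorem 7.3.1) combined with the Hodge index theorem. Under the assumptions of (ii), $E$ is an iterated extension of stable vector bundles with vanishing Chern classes ([S], theorem 2). These come from irreducible unitary representations of the abelian group $\pi_1(Y)$, hence belong to $\mathrm{Pic}^0(Y)$. Item (iii) is [HL], theorem 7.1.1 and corollary 1.1.14. ∎

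(2.5) Call a coherent sheaf on $Y$ *positive* if all its nonzero torsion-free quotients have slope $>0$. In particular, torsion sheaves are positive. Call it *nonpositive* if it is torsion-free and all its nonzero subsheaves have slope $\le0$.

Let $\mathcal A$ be the full subcategory of $D^b(Y)$ formed by the complexes $E$ such that $\mathcal H^{-1}E$ is nonpositive, $\mathcal H^0E$ is positive, and the other cohomology sheaves vanish. It is the heart of a t-structure, obtained by tilting ([Br], [BMT]). So $\mathcal A$ is an abelian category, and its short exact sequences are the distinguished triangles with vertices in $\mathcal A$. The function $a$ is nonnegative on $\mathcal A$.

**Lemma 2.6.** – *Let $E$ be an object of $\mathcal A$ with $a(E)=0$.*

(i) *The sheaf $\mathcal H^0E$ is supported in codimension $\ge2$, and $\mathcal H^{-1}E$ is zero or semistable of slope $0$.*

(ii) *If moreover $b(E)=0$, then $(\mathcal H^{-1}E)^{**}$ is an iterated extension of line bundles $P_x$, and $\mathrm{Ext}^1(E,P_x[1])=0$ for all but finitely many $x\in X$.*

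(iii) *The objects $P_x[1]$ are simple in $\mathcal A$.*

**Proof.** Set $G=\mathcal H^{-1}E$ and $T=\mathcal H^0E$. Since $a(G)\le0\le a(T)$, both numbers vanish. This gives (i).

Set $T'=G^{**}/G$. Then
$$b(E)=b(T)+b(T')+\bigl(-b(G^{**})\bigr).$$
The first two terms are nonnegative because $T$ and $T'$ are supported in codimension $\ge2$. The third is nonnegative by 2.4(i). If $b(E)=0$, all three vanish. So $T$ and $T'$ are supported in codimension $\ge3$, and 2.4(ii) applies to $G^{**}$. Hence $\mathrm{Ext}^2(T,P_x)=\mathrm{Ext}^2(T',P_x)=0$ for all $x$, and $\mathrm{Ext}^1(G^{**},P_x)=0$ for all but finitely many $x$. For such $x$, we get $\mathrm{Ext}^1(G,P_x)=0$, and then $\mathrm{Hom}(E,P_x[2])=0$. This proves (ii).

Let $0\to A\to P_x[1]\to B\to0$ be exact in $\mathcal A$. Then $a(A)=0$ and $\mathcal H^0B=0$, and we have an exact sequence
$$0\to\mathcal H^{-1}A\to P_x\to\mathcal H^{-1}B\to\mathcal H^0A\to0 .$$
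If $\mathcal H^{-1}A\neq0$, the torsion-free sheaf $\mathcal H^{-1}B$ has rank $0$, so $B=0$. Otherwise, $\mathcal H^{-1}B$ contains the line bundle $P_x$ and agrees with it in codimension $1$. The two are then equal, so $A=0$. ∎

## 3. The transform of a curve

In this section and the next, $C$ is an irreducible curve in $X$, of degree $d=C\cdot\lambda$, and $c=d/n$. The letter $M$ denotes a torsion-free sheaf of rank $1$ on $C$.

(3.1) Let $D$ be a sum of distinct smooth points of $C$. If $\deg D$ is large enough, then $H^1(M(D)\otimes\xi)=0$ for all $\xi\in\mathrm{Pic}^0(X)$. So $\Phi(M)$ is represented by the complex of vector bundles
$$\Phi(M(D))\longrightarrow\bigoplus_{x\in D}P_x\ ,$$
placed in degrees $0$ and $1$. We write $R^0M$ for its kernel and $R^1M$ for its cokernel. The rank of $R^iM$ is the value of $h^i(C,M\otimes\xi)$ for $\xi$ general, which we denote by $h^i_{\rm gen}(M)$.

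The sheaf $M'=\mathcal Hom(M,\omega_C)$ is again torsion-free of rank $1$. By Grothendieck duality, the transposed complex represents $(-1)^*\Phi(M')$. Hence
$$R^0M\simeq(-1)^*(R^1M')^*,\qquad h^i_{\rm gen}(M')=h^{1-i}_{\rm gen}(M).$$

Set $F_M=\Phi(M)[1]$. The Chern character of $M$ on $X$ is $[C]+\chi(M)[\mathrm{pt}]$, so (2.2) gives
$$a(F_M)=c,\qquad b(F_M)=0 .$$

**Lemma 3.2.** – *The sheaf $R^1M$ is positive, and all nonzero subsheaves of $R^0M$ have negative slope. In particular, $F_M$ belongs to $\mathcal A$. Every nonzero subobject $A$ of $F_M$ satisfies $a(A)>0$.*

**Proof.** If $R^1M$ is not positive, it has a stable torsion-free quotient $Q$ of slope $\le0$. For any $D$ as in (3.1), there is a nonzero map $P_x\to Q$ with $x\in D$. Stability forces $Q^{**}\simeq P_x$. Two disjoint choices of $D$ give a contradiction. The assertion on $R^0M$ follows by duality.

Let $A\subset F_M$ satisfy $a(A)=0$. The sheaf $\mathcal H^{-1}A$ is contained in $R^0M$, so it vanishes by 2.6(i). Thus $A$ is a sheaf supported in codimension $\ge2$, and $\mathrm{Hom}(A,V)=\mathrm{Ext}^1(A,V)=0$ for every vector bundle $V$. By (3.1), $\mathrm{Hom}(A,F_M)=0$. Hence $A=0$. ∎

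An injection $M_1\to M_2$ of torsion-free sheaves of rank $1$ has a cokernel $T$ of finite length, and $\Phi(T)$ is an iterated extension of line bundles $P_x$. We therefore get an exact sequence in $\mathcal A$:
$$0\to F_{M_1}\to F_{M_2}\to\Phi(T)[1]\to0 .$$
In particular, each smooth point $x$ of $C$ gives a surjection $p_x:F_M\to P_x[1]$ with kernel $F_{M(-x)}$.

**Proposition 3.3.** – *Every subobject $A$ of $F_M$ in $\mathcal A$ satisfies $b(A)\le0$.*

**Proof.** Set $B=F_M/A$. Consider the Harder–Narasimhan factors of $\mathcal H^{-1}B$ and of the torsion-free part of $\mathcal H^0A$. Their pull-backs under multiplication by an integer $N>0$ are semistable ([HL], lemma 3.2.2), and their ranks do not depend on $N$. We can therefore fix $m$ such that 2.4(iii) applies to all these pull-backs.

Let $\Sigma$ be the smooth surface cut out by $n-2$ very general members of $|mH|$, and let $f_N:\Sigma\to Y$ be the restriction of multiplication by $N$. Since $\Sigma$ is very general, the higher derived pull-backs under the $f_N$ of the finitely many sheaves involved vanish. Write $A_N$, $F_N$ and $B_N$ for the derived pull-backs of $A$, $F_M$ and $B$.

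The hypercohomology of $A_N$ lies in degrees $-1,0,1,2$. Hence
$$\chi(\Sigma,A_N)\le h^0(A_N)+h^2(A_N)\le h^{-1}(B_N)+h^0(F_N)+h^2(A_N).$$
We estimate the three terms on the right.

The first is $h^0(\Sigma,f_N^*\mathcal H^{-1}B)$. This sheaf is an iterated extension of torsion-free semistable sheaves of slope $\le0$. Its number of independent sections is therefore at most its rank.

The third is the dimension of $\mathrm{Hom}(f_N^*\mathcal H^0A,\omega_\Sigma)$. Modulo torsion, $f_N^*\mathcal H^0A$ is an iterated extension of semistable sheaves whose slopes are positive constants times $N^2$. So this term vanishes for $N\gg0$.

For the second, let $G=R\,\mathrm{pr}_{X*}(\mathcal P|_{X\times\Sigma})$. The pull-backs of $\mathcal P$ under multiplication by $N$ on either factor are isomorphic. Base change and the projection formula give
$$R\Gamma(\Sigma,F_N)\simeq R\Gamma(X,M\otimes^L N_X^*G)[1].$$
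Represent $G$ by a bounded complex of vector bundles $G^j$. Each $G^j$ is a subbundle of a direct sum of copies of an ample line bundle $L'$, and the degree of $N_X^*L'$ on $C$ is $N^2(L'\cdot C)$. It follows that $h^0(C,M\otimes N_X^*G^j)=O(N^2)$. By Riemann–Roch, the same holds for $h^1$. Hence $h^0(F_N)=O(N^2)$.

Thus $\chi(\Sigma,A_N)$ is bounded above by a constant times $N^2$. On the other hand, Riemann–Roch gives
$$\chi(\Sigma,A_N)=N^4\,\mathrm{ch}_2(A)\cdot\Sigma+O(N^2).$$
The class of $\Sigma$ is a positive multiple of $\ell^{n-2}$, so $b(A)\le0$. ∎

To make this inequality strict, we must use the irreducibility of $C$. The next lemma says that a nonzero subobject is detected at almost every point of the curve.

**Lemma 3.4.** – *Let $A$ be a nonzero subobject of $F_M$. For all but finitely many smooth points $x$ of $C$, the restriction of $p_x$ to $A$ is surjective.*

**Proof.** Write $A=\Phi(G)[1]$. The inclusion of $A$ then comes from a morphism $u:G\to M$ in $D^b(X)$.

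Choose an effective Cartier divisor $Z$ on $C$ whose complement $C^0$ is smooth and affine. Let $\iota:C^0\to X$ be the inclusion. After enlarging $Z$, we may assume that the cohomology sheaves $\mathcal G^q$ of the perfect complex $L\iota^*G$ are locally free.

For each $k\ge0$, the map $A\to F_{M(kZ)}$ is injective, hence nonzero. Since $G$ is perfect, $u$ has nonzero image in
$$\varinjlim_k\mathrm{Hom}(G,M(kZ))=\mathrm{Hom}\bigl(G,\iota_*(M|_{C^0})\bigr)=\mathrm{Hom}(L\iota^*G,M|_{C^0}).$$
The $\mathcal G^q$ correspond to projective modules. So $L\iota^*G\simeq\bigoplus\mathcal G^q[-q]$, and the last group is $\mathrm{Hom}(\mathcal G^0,M|_{C^0})$.

A nonzero map from $\mathcal G^0$ to the line bundle $M|_{C^0}$ is surjective at all but finitely many points $x$ of the irreducible curve $C^0$. For these $x$, the composition $G\to M\to\mathbf C_x$ is nonzero. Hence $p_x|_A$ is nonzero, and it is surjective by 2.6(iii). ∎

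**Theorem 3.5.** – *Let $A$ be a subobject of $F_M$ in $\mathcal A$ with $0<a(A)<c$. Then $b(A)\le-\sigma$.*

**Proof.** Call a subobject $A$ of $F_M$ *special* if $b(A)=0$. By (2.3) and proposition 3.3, it suffices to show that every nonzero special subobject has $a(A)=c$.

If $A$ and $A'$ are special, then $b(A+A')+b(A\cap A')=0$. Both terms are $\le0$, so $A+A'$ and $A\cap A'$ are special.

*Step 1: construction of a subobject $U$.* Let $a_0>0$ be the smallest value of $a$ on nonzero special subobjects. Choose special subobjects $A_1,\dots,A_m$ with $a(A_i)=a_0$, such that their sum $S$ is direct and $m$ is as large as possible.

Consider the special subobjects that contain $S$ and have the same value of $a$ as $S$. This family is closed under sums. We claim that it has a largest element $U$.

It is enough to show that an increasing chain $U_1\subset U_2\subset\cdots$ in the family is stationary. By 2.6(i), each $U_{i+1}/U_i$ has rank $\le0$, with equality only if it is a sheaf supported in codimension $\ge2$. Since $r(U_i)\ge-r(R^0M)$, we may drop finitely many terms and assume that the $T_i=U_i/U_1$ form an increasing chain of such sheaves. With $B_1=F_M/U_1$, we have exact sequences
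$$0\to\mathcal H^{-1}B_1\to\mathcal H^{-1}(B_1/T_i)\to T_i\to\mathcal H^0B_1 .$$
The sheaves $\mathcal H^{-1}(B_1/T_i)$ form an increasing chain in $(\mathcal H^{-1}B_1)^{**}$. The images of the $T_i$ form one in $\mathcal H^0B_1$. Both chains are stationary, so the chain $(T_i)$ is stationary too. This proves the claim.

The subobject $U$ has the following property:

(∗) *A special subobject $V$ such that $a(V\cap U)=a(V)$ is contained in $U$.*

Indeed, $U+V$ then belongs to the family. In particular, $U$ contains every special $V$ with $a(V)=a_0$. To see this, note that $V\cap S\ne0$ by maximality of $m$, so that $a(V\cap U)=a_0$.

*Step 2: $U$ is preserved by rational functions.* Let $D$ be an effective divisor supported in the smooth locus of $C$. The subobject $F_{M(-D)}$ of $F_M$ is special, and $a$ vanishes on the quotient. For $V$ special, $V_D=V\cap F_{M(-D)}$ is therefore special, and $a(V_D)=a(V)$.

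A nonzero $f\in H^0(C,\mathcal O_C(D))$ defines an injection $M(-D)\to M$, hence an injection $f:F_{M(-D)}\to F_M$. Each $f((A_i)_D)$ is special with $a=a_0$, so it lies in $U$. The direct sum of these subobjects has $a=ma_0=a(f(U_D))$, and it is contained in $f(U_D)\cap U$. By (∗), we get
$$f(U_D)\subset U .$$

*Step 3: one has $a(U)=c$.* Each $U_D$ is nonzero. Lemma 3.4, applied to $M(-D)$, gives a smooth point $x$ such that $U_D+F_{M(-D-x)}=F_{M(-D)}$. Starting from $D=0$, we obtain divisors $D$ of arbitrarily large degree with $U+F_{M(-D)}=F_M$.

Set $B=F_M/U$. For such a divisor, the inclusion induces an isomorphism $F_{M(-D)}/U_D\simeq B$. Step 2 then gives a linear map
$$H^0(C,\mathcal O_C(D))\longrightarrow\mathrm{End}(B).$$
The target is finite-dimensional and does not depend on $D$. For $\deg D$ large, the kernel contains some $f\ne0$. Then $U$ contains $f(F_{M(-D)})$, so $a(U)=c$.

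*Step 4: one has $m=1$.* We now know that $a(F_M/S)=b(F_M/S)=0$. For a general point $x$ of $C$, consider the exact sequence
$$\mathrm{Hom}(F_M,P_x[1])\to\bigoplus_{i=1}^m\mathrm{Hom}(A_i,P_x[1])\to\mathrm{Ext}^1(F_M/S,P_x[1]).$$
The first space is $\mathrm{Hom}(M,\mathbf C_x)$, which has dimension $1$. The last vanishes by 2.6(ii). Each summand in the middle is nonzero by lemma 3.4. Hence $m=1$ and $a_0=c$. ∎

## 4. A Clifford inequality

We first restate theorem 3.5 in terms of ordinary sheaves.

**Proposition 4.1.** – *Let $Q$ be a nonzero torsion-free semistable quotient of $R^1M$ whose kernel is positive. If $a(Q)<c$, then $b(Q)\ge\sigma$ and $\mu(Q)\ge\sigma/a(Q)$.*

**Proof.** By lemma 3.2, $Q$ is positive, so $a(Q)>0$. The maps $F_M\to R^1M$ and $R^1M\to Q$ are surjective in $\mathcal A$, the second because its kernel is positive. Let $A$ be the kernel of their composition. Then $0<a(A)<c$, and theorem 3.5 gives $b(Q)=-b(A)\ge\sigma$. By 2.4(i), $\sigma\,r(Q)\le a(Q)^2$. ∎

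**Theorem 4.2.** – *Let $C$ be an irreducible curve of degree $d$ in a polarized abelian variety $(X,\lambda)$ of dimension $n\ge2$. Let $M$ be a torsion-free sheaf of rank $1$ on $C$. If $h^0_{\rm gen}(M)$ and $h^1_{\rm gen}(M)$ are both nonzero, then*
$$\sqrt{h^0_{\rm gen}(M)}+\sqrt{h^1_{\rm gen}(M)}\le\frac{d}{n\sqrt{\sigma(X,\lambda)}}\ .$$

**Proof.** Let $E$ be the quotient of $R^1M$ by its torsion subsheaf. Let $Q$ be the quotient of smallest slope in the Harder–Narasimhan filtration of $E$. The kernel of $R^1M\to Q$ is positive. Since $R^0M\ne0$, lemma 3.2 gives
$$0<a(Q)\le a(E)\le a(R^1M)=c+a(R^0M)<c .$$
By proposition 4.1,
$$\frac{a(E)}{r(E)}\ge\mu(Q)\ge\frac{\sigma}{a(Q)}\ge\frac{\sigma}{a(E)}\ .\tag{4.3}$$
In other words, $a(E)\ge\sqrt{\sigma\,h^1_{\rm gen}(M)}$.

Apply the same argument to $M'$, and let $E'$ be the torsion-free part of $R^1M'$. We get $a(E')\ge\sqrt{\sigma\,h^0_{\rm gen}(M)}$. By (3.1), $a(E')=-a(R^0M)$. Therefore
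$$c=a(R^1M)-a(R^0M)\ge a(E)+a(E')\ge\sqrt\sigma\,\Bigl(\sqrt{h^1_{\rm gen}(M)}+\sqrt{h^0_{\rm gen}(M)}\Bigr).\qquad∎$$

The inequality is sharp. On a principally polarized abelian surface, take $C\in|c\Theta|$ and $M=\mathcal O_C(k\Theta)$ with $0<k<c$. Then $h^0_{\rm gen}(M)=k^2$ and $h^1_{\rm gen}(M)=(c-k)^2$.

Picard bundles on Jacobians are stable ([EL]). Proposition 4.1 extends this to all irreducible curves in abelian varieties, once the rank is large enough.

**Corollary 4.4.** – *Assume that $H^0(C,M\otimes\xi)=0$ for all $\xi\in\mathrm{Pic}^0(X)$. If $-\chi(M)\ge c^2/\sigma$, and in particular if $-\chi(M)\ge d^2$, the vector bundle $R^1M$ is stable.*

**Proof.** The bundle has slope $c/(-\chi(M))\le\sigma/c$. Suppose that it is not stable. Its Harder–Narasimhan filtration, or a Jordan–Hölder filtration, then gives a torsion-free semistable quotient $Q$ of slope $\le\sigma/c$ whose kernel is nonzero and positive. Hence $a(Q)<c$, and proposition 4.1 gives $\mu(Q)>\sigma/c$, a contradiction. The condition $-\chi(M)\ge d^2$ suffices because $\sigma\ge1/(n(n-1))$. ∎

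## 5. The Castelnuovo bound

We now take for $M$ the restriction of the polarization.

**Theorem 5.1.** – *Let $C$ be an irreducible curve of degree $d$ in a polarized abelian variety $(X,\lambda)$ of dimension $n\ge2$. Then*
$$p_a(C)\le d+\Bigl(\frac{d}{n\sqrt{\sigma(X,\lambda)}}-1\Bigr)^2 .$$
*If $d<2n\sqrt{\sigma(X,\lambda)}$, then $p_a(C)\le d$.*

**Proof.** Let $L$ be a line bundle of class $\lambda$, and set $M=L|_C$. A general translate of a divisor in $|L|$ does not contain $C$, so $h^0_{\rm gen}(M)\ge1$. By Riemann–Roch,
$$p_a(C)=d+1-h^0_{\rm gen}(M)+h^1_{\rm gen}(M)\le d+h^1_{\rm gen}(M).$$
If $h^1_{\rm gen}(M)=0$, both assertions follow. Otherwise, theorem 4.2 gives $1\le\sqrt{h^1_{\rm gen}(M)}\le d/(n\sqrt\sigma)-1$. ∎

The following corollary contains the conjecture of [D].

**Corollary 5.2.** – *Let $(X,\theta)$ be a principally polarized abelian variety of dimension $n\ge2$ that satisfies* (H). *Let $C$ be an irreducible curve of class $c\,\theta^{n-1}/(n-1)!$ in $X$. Then*
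$$p_a(C)\le cn+(c-1)^2 .$$
*The inequality is strict when $n\ge3$ and $c\ge3$.*

**Proof.** Here $d=cn$, and $\sigma=1$ by (2.3). So the inequality is theorem 5.1.

Assume that equality holds with $n\ge3$, and that $k=c-1\ge2$. With $M$ as in the previous proof, we must have $h^0_{\rm gen}(M)=1$ and $h^1_{\rm gen}(M)=k^2$. In the proof of theorem 4.2, we then have $a(E)=k$ and $r(E)=k^2$, and equality holds throughout (4.3). Hence $E=Q$ is semistable, and $b(E)=1$ by proposition 4.1 and 2.4(i).

Since $n\ge3$, condition (H) and hard Lefschetz imply that the Picard number is $1$. Thus $c_1(E)=k\ell$, where $\ell$ is a principal polarization. Let $\mathcal L$ be a line bundle of class $\ell$, and set $G=k_Y^*E\otimes\mathcal L^{-k}$. This sheaf is semistable, and $a(G)=b(G)=0$.

By 2.6(ii), applied to $G[1]$, the Chern character of $G^{**}$ reduces to its rank $k^2$. It follows that $\mathrm{ch}(E^{**})=k^2e^{\ell/k}$. But then $\chi(Y,E^{**})=k^{2-n}$ is not an integer. ∎

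Our results can also be phrased in terms of Jacobians. Let $N$ be a smooth connected curve. We say that an abelian subvariety $A$ of $JN$ *comes from a quotient* if $A\subset\pi^*JN'$ for some morphism $\pi:N\to N'$ of degree $\ge2$ onto a smooth curve.

**Corollary 5.3.** – *Let $N$ be a smooth connected curve of genus $g$. Let $A\subset JN$ be an abelian subvariety of dimension $n\ge2$, whose induced polarization has type $(d_1|\cdots|d_n)$. Assume that $A$ satisfies* (H) *and does not come from a quotient.*

(i) *One has $g\le nd_n+(\sqrt{d_1d_2}-1)^2$.*

(ii) *If $W^r_k(N)$ contains a translate of $A$, with $r\ge0$ and $g-k+r>0$, then*
$$\sqrt{r+1}+\sqrt{g-k+r}\le\sqrt{d_1d_2}\ .$$
*In particular, if $d_1d_2\le3$, no translate of $A$ lies in the theta divisor.*

**Proof.** Let $\eta$ be the induced polarization, and let $X=\mathrm{Pic}^0(A)$. Let $f:N\to X$ be the composition of an Abel–Jacobi map with the dual of the inclusion of $A$. Up to sign, $f^*:\mathrm{Pic}^0(X)\to JN$ is that inclusion. Since $A$ does not come from a quotient, $f$ is birational onto its image $C$.

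Give $X$ the polarization $\lambda$ defined by $\phi_\lambda=d_n\phi_\eta^{-1}$ ([BL], §14.4). Its type is $(d_n/d_n|\cdots|d_n/d_1)$, and it satisfies (H). Hence $\sigma=d_n^2/(d_1d_2)$.

Matsusaka's endomorphism $\alpha(C,\lambda)$ is $\phi_\eta\circ\phi_\lambda=d_n\,\mathrm{Id}_X$, and its trace is twice the degree of $C$ ([D], (3.1) and (3.4)). So $d=nd_n$ and $d/(n\sqrt\sigma)=\sqrt{d_1d_2}$.

Item (i) now follows from theorem 5.1. For (ii), apply theorem 4.2 to the direct image under $f$ of a line bundle in the given translate of $A$. ∎

Very general Prym varieties of étale double covers give equality in both items. They have type $(2|\cdots|2)$, the genus is $2n+1$, and the odd component of the locus of line bundles with canonical norm lies in $W_{g-1}(N)$.

## 6. Curves of large genus

The following classical constructions show how much room is left in corollary 5.2.

**Example 6.1.** Fix $n\ge3$ and $c\ge1$. Let $\Gamma\to\mathbf P^1$ be a very general simply branched cover of genus $n$ and degree $c+2$. The curve $\Gamma$ is not hyperelliptic, so $\Gamma^{(2)}$ embeds in $J\Gamma$. It specializes to a very general hyperelliptic curve, so $J\Gamma$ satisfies (H).

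Let $C\subset\Gamma^{(2)}$ be the curve of pairs contained in a fiber. It is irreducible, because the monodromy is the full symmetric group. The endomorphism $\alpha(C,\theta)$ is induced by the correspondence
$$x\longmapsto\sum_y(x+y)=c\,x+(\text{fiber through }x),$$
where $y$ runs over the other points of the fiber. This endomorphism is multiplication by $c$, so $C$ has class $c\,\theta^{n-1}/(n-1)!$ ([D], (3.2)).

The normalization of $C$ has degree $\binom{c+2}{2}$ over $\mathbf P^1$. It has $c$ simple ramification points over each of the $2n+2c+2$ branch points. By the Hurwitz formula, its genus is
$$cn+\frac{c(c-1)}2\ .$$

Together with corollary 5.2, this gives:

**Proposition 6.2.** – *Fix $n\ge3$. Let $G(n,c)$ be the largest arithmetic genus of an irreducible curve of class $c\,\theta^{n-1}/(n-1)!$ in a principally polarized abelian variety of dimension $n$ that satisfies* (H). *Then $G(n,1)=n$ and $G(n,2)=2n+1$, and for $c\ge3$,*
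$$cn+\frac{c(c-1)}{2}\le G(n,c)\le cn+c(c-2).$$
*In particular, $G(n,3)=3n+3$. The same statements hold for the geometric genus.*

**Example 6.3.** Let $\Gamma_1$ and $\Gamma_2$ be smooth curves of positive genera $g_1$ and $g_2$, and set $n=g_1+g_2$. Let $L_1$ and $L_2$ be base-point-free line bundles on them, of positive degrees $u$ and $v$. A general member $C$ of $|L_1\boxtimes L_2|$ is a smooth irreducible curve in $J\Gamma_1\times J\Gamma_2$. Its degree is $d=vg_1+ug_2$, and its genus is $d+(u-1)(v-1)$.

Take first $g_2=1$ and $u=v(n-1)$, with $v$ large. The genus is then asymptotic to $d^2/(4(n-1))$. So theorem 5.1 would be false for $n\ge3$ if $\sigma$ were replaced by $1$ for all principal polarizations.

Take next $u=v=c\ge2$. Then $C$ has class $c\,\theta^{n-1}/(n-1)!$ and genus exactly $cn+(c-1)^2$. We do not know whether the inequality of corollary 5.2 holds for curves of this class in every principally polarized abelian variety. If it does, this example shows that it is sharp for all $n\ge2$ and $c\ge2$.
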